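\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[Centering of a translating bubble]{Global existence and centering for a translating Hele-Shaw bubble in a channel, without symmetry}
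\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a near-circular bubble with surface tension driven along a Hele-Shaw channel. Ye and Tanveer proved that in a sufficiently wide channel the centered steady bubble attracts small smooth disturbances that are symmetric about the centerline. We remove the symmetry assumption, let the bubble start far from the centerline, and allow Lipschitz initial shapes and any viscosity ratio. The solution is global and converges to the centered steady bubble, provided the Bond number is at most a small multiple of the initial distance from the bubble's center to the walls. This covers every surface tension in wide channels, and every channel wider than the bubble when surface tension is large. We also determine the law of lateral migration. For an inviscid bubble with surface tension $\sigma$ in a channel of half-width $\pi/\beta$, the rate of centering is asymptotic to $\beta^4/(96\sigma)$ as $\beta\to0$.

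The proof uses a submultiplicative Fourier weight, which makes the nonlinear estimates uniform in the surface tension, and a positivity property of the method of images, which shows that the drift always points to the centerline.
\end{abstract}

\maketitle

\section{Introduction}

A bubble carried along a Hele-Shaw channel is, with the Saffman--Taylor finger, a standard example of pattern selection in Laplacian growth; see the reviews \cite{BK,T00}. Without surface tension the initial value problem is ill-posed, and there is a continuum of steady bubbles of each area \cite{TS59}, some of which travel off the centerline \cite{T87}. Formal asymptotics and numerical computations indicate that surface tension singles out a stable centered bubble \cite{CD,TS87}.

Rigorous stability results concern near-circular shapes. Constantin and Pugh \cite{CP} treated the problem without forcing. Ye and Tanveer \cite{YT} proved stability of the translating circle in the plane, for every surface tension and for tangent angles in $H^r$, $r\ge3$. In a sufficiently wide channel they constructed a steady bubble and proved its stability under \emph{symmetric} disturbances.

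Later work has dealt with unbounded fluid. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain obtained explicit smallness conditions \cite{G1} and then reached the critical Wiener class \cite{G2}. With Haziot \cite{G3} they reached the Lipschitz class in three dimensions, for equal viscosities. For graphs with a viscosity jump, Chen, Hu and Nguyen \cite{CHN} proved local well-posedness within a logarithm of the Lipschitz class. We know of no nonlinear stability result for non-symmetric bubbles in a channel, and these are the subject of this paper.

Let the bubble $\Omega_2(t)$ have area $\pi$ and boundary $\Gamma(t)$. Let $\Omega_1(t)$ be the rest of the channel $|y|<W=\pi/\beta$, where $\beta=0$ means that there are no walls. In the frame in which the distant fluid is at rest, the velocity potentials satisfy
\begin{equation*}
\Delta\psi_j=0\ \text{ in }\Omega_j,\qquad \partial_y\psi_1=0\ \text{ on }y=\pm W,\qquad \psi_1\text{ bounded},\tag{O.1}
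\end{equation*}
and, on $\Gamma$,
\begin{equation*}
\partial_n\psi_1=\partial_n\psi_2=V,\qquad \frac{1+a}2\psi_1-\frac{1-a}2\psi_2=\kappa-Bx.\tag{O.2}
\end{equation*}
Here $n$ is the outward normal, $V$ the normal velocity and $\kappa$ the curvature. The viscosity contrast is $a=(\mu_1-\mu_2)/(\mu_1+\mu_2)\in(-1,1]$. The Bond number $B$ is the ratio of the driving force (pressure gradient or buoyancy) to the surface tension $\sigma$.

With $\lambda=\mu_2/\mu_1$, the system of \cite{YT} becomes (O.1)--(O.2) on setting $\psi_j=(1+\lambda)(\phi_j+(1+u_0)x)/\sigma$ and $B=(1+\lambda+\lambda u_0)/\sigma$, and using $\sigma t/(1+\lambda)$ as time. For an inviscid bubble, $a=1$ and $B=1/\sigma$.

Without symmetry the lateral position of the bubble is a new unknown, and it is neutral when there are no walls. Its fate is decided by a weak effect: the walls deform the bubble, and the deformed bubble drifts. An analogous mechanism is known for drops in Stokes flow \cite{CL}. We must find the sign of this drift and control all errors below its size.

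\begin{definition}\label{shape}
Let $\cQ$ be the projection onto the Fourier modes $|k|\ge2$. We write $\Gamma$ as $Z_c+z(\alpha)$, where
\[
Z_c=x_c+i\eta,\qquad z=r\zeta,\qquad \zeta=e^{i\alpha},\qquad r=\sqrt{1+2h(\alpha)},\qquad h=\cQ h.
\]
The distance from $Z_c$ to the walls is $d=d(\eta)=W-|\eta|$.
\end{definition}

\begin{note}
The condition $\hat h(0)=0$ says that the area is $\pi$, as in \cite{G3}. The conditions $\hat h(\pm1)=0$ say that $Z_c$ minimizes $\int_{\Omega_2}|Z-Z_c|\,dx\,dy$, so they only specify the choice of center.
\end{note}

\begin{definition}\label{norms}
For $b\ge1$ put $\langle k\rangle=1+|k|$ and
\[
w(k)=\prod_{j=1}^{|k|}\max\Big\{1,\frac b{j^2}\Big\},\qquad \|f\|_s=\sum_k\langle k\rangle^sw(k)|\hat f(k)|.
\]
The corresponding space is $\cA^s$, and $\dot\cA^s=\cQ\cA^s$. Unless stated otherwise, $b=\max\{1,4|B|\}$. We write $\|f\|_\Lip=\|f\|_\infty+\|f_\alpha\|_\infty$, and $|f|_s$ for the norm of the H\"older space $C^s$. Initial data are measured by
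\[
\|h\|_*=\inf\big\{\|h_1\|_1+e^{3\sqrt b}\|h_2\|_\Lip:\ h=h_1+h_2,\ h_j=\cQ h_j\big\}.
\]
Thus $\|h\|_\Lip\le\|h\|_*\le\min\{\|h\|_1,\,e^{3\sqrt b}\|h\|_\Lip\}$.
\end{definition}

We fix $a\in(-1,1]$ and $\delta\in(0,1]$. \emph{All constants depend only on $a$ and $\delta$; none depends on $B$, $b$ or $W$.} Solutions are continuous up to $t=0$, smooth for $t>0$, and satisfy the bound \eqref{class} on some initial interval. Uniqueness is meant in this class. For the data below, \eqref{class} is automatic if $h$ is continuous in $C^{5/2}$ up to $t=0$.

There are constants $\epsilon_0,\rho_1,c,C>0$ for which the following three theorems hold. The first concerns the plane.

\begin{theorem}\label{thmA}
Let $\beta=0$, $B\in\mathbb R$ and $\|h_0\|_*\le\epsilon_0$. Then (O.1)--(O.2) has a unique global solution with initial shape $h_0$. It is analytic in $\alpha$ for $t>0$, it satisfies $\|h(t)\|_\Lip\le Ce^{-t}\|h_0\|_*$, and $Z_c(t)-Bt$ converges.
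\end{theorem}

In a channel we first find, at each lateral position, the shape that moves without deforming.

\begin{theorem}\label{thmB}
Let $\beta>0$, $d=d(\eta)\ge1+\delta$ and $0<|B|\le2\epsilon_0d$. There is exactly one $h^\eta\in\dot\cA^4$ with $\|h^\eta\|_1\le\rho_1$ whose normal velocity at position $\eta$ is that of a rigid translation. It satisfies $\|h^\eta\|_4\le C|B|/d$. The lateral velocity of the translation is
\begin{equation}\label{drift}
v(\eta)=-B^2F(\eta)\big(1+O(B^2/d^2)\big).
\end{equation}
The odd function $F$ depends only on $a$ and $W$, is given by \eqref{Fformula}, and satisfies
\begin{equation}\label{Fbounds}
\frac{c\,\eta}{Wd^3}\le F(\eta)\le\frac{C\eta}{Wd^3}\quad(\eta\ge0),
\end{equation}
\begin{equation}\label{Fasym}
F(\eta)=\frac{(1+a)^2\beta^3}{192}\,\frac{\sin(\beta\eta/2)}{\cos^3(\beta\eta/2)}\,\big(1+O(d^{-2})\big).
\end{equation}
In particular, $h^\eta$ is a steady bubble if and only if $\eta=0$. This steady shape, denoted $h^{(s)}$, is symmetric about the centerline.
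\end{theorem}

Let $U^{(s)}$ be the speed of the steady bubble, and let $S_t$ be the flow of $\dot\eta=-B^2F(\eta)$. Our main result is the following.

\begin{theorem}\label{thmC}
Let $\beta>0$ and $B\ne0$. Suppose that the initial shape $h_0$ and position $\eta_0$ satisfy
\begin{equation}\label{hyp}
d(\eta_0)\ge1+2\delta,\qquad \epsilon:=\frac{|B|}{d(\eta_0)}\le\epsilon_0,\qquad \|h_0\|_*\le\epsilon_0.
\end{equation}
Then (O.1)--(O.2) has a unique global solution, analytic in $\alpha$ for $t>0$, and
\begin{equation}\label{decay}
\|h(t)-h^{(s)}\|_\Lip+|\eta(t)|\le C\big(\|h_0-h^{(s)}\|_*+|\eta_0|\big)e^{-cB^2\beta^4t}.
\end{equation}
Moreover $h(t)\to h^{(s)}$ exponentially in every $C^k$, and $x_c(t)-U^{(s)}t$ converges. More precisely, with $m=\|h_0-h^{\eta_0}\|_*$,
\begin{align}
|\eta(t)|+\|h(t)-h^{\eta(t)}\|_\Lip&\le S_{(1-C\epsilon)t}(|\eta_0|+Cm),\label{upper}\\
|\eta(t)|&\ge S_{(1+C\epsilon)t}(|\eta_0|-Cm)\quad\text{if }|\eta_0|>Cm.\label{lower}
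\end{align}
\end{theorem}

\begin{remark}
The steady bubble is therefore asymptotically stable to all small Lipschitz disturbances whenever $W\ge1+2\delta$ and $|B|\le cW$. For given $\sigma$ this requires only $\beta\le c\min\{1,\sigma\}$, whereas the admissible $\beta$ in \cite{YT} is not quantified. Since $\delta$ is arbitrary, every $W>1$ is covered once $\sigma$ is large enough.
\end{remark}

\begin{remark}
By \eqref{upper} and \eqref{lower}, the exponential rate of centering is $B^2F'(0)$ up to a factor $1+O(\epsilon)$. By \eqref{Fasym},
\[
B^2F'(0)=\frac{(1+a)^2B^2\beta^4}{384}\big(1+O(\beta^2)\big).
\]
Hence the order of the exponent in \eqref{decay} is optimal. For an inviscid bubble, in the time unit of \cite{YT}, the leading term is $\beta^4/(96\sigma)$.
\end{remark}

\begin{remark}
The computations in \cite{TS87} suggest that a stable steady bubble exists for all $B\neq0$ and all $W$. We do not prove this. Our results say nothing when $|B|\gg W$, which includes the limit $\sigma\to0$ in a fixed channel, or when $W\le1$.
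\end{remark}

Several tools come from earlier work. The use of a Fourier weight to absorb the advection term is due to Ye and Tanveer \cite{YT}. Wiener norms and polar coordinates about a moving center are used for bubbles in \cite{G1,G2}. The local theory uses time-weighted norms, in the spirit of \cite{KL,CHN,G3}, and Angenent's parameter trick \cite{An}.

In \S2 we reduce the problem to equations for $(h,\eta)$, and \S3 contains the estimates for these equations. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S4, \S5 and \S6. Local existence is proved in the appendix.

\section{Equivalent evolution equations}

Potentials, stream functions and the curvature are taken modulo constants, and their norms are those of the representative with mean zero. Let $\cH$ be the Hilbert transform, with symbol $-i\sgn k$. Let $\Lambda=\cH\partial_\alpha$, and let $\cP$ be the projection onto nonnegative powers of $\zeta$.

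\begin{definition}
Put $\xi=z/i$ and $\ell_n=2(W-\eta)+4Wn$. For $m\ge2$ let
\[
s_m=\sum_{n\in\mathbb Z}\ell_n^{-m},\qquad \tau_m=\sum_{n\ne0}(4Wn)^{-m}.
\]
With $\xi'=\xi(\zeta')$, define
\begin{align}
\cC f(\zeta)&=f(\zeta)+\frac1{2\pi i}\oint\frac{f(\zeta')-f(\zeta)}{z(\zeta')-z(\zeta)}\,dz(\zeta'),\label{Cdef}\\
\cW f(\zeta)&=\frac1{2\pi i}\sum_{m\ge2}\frac1m\oint\big[\tau_m(\xi-\xi')^m-s_m(\xi+\bar\xi')^m\big]\,df(\zeta').\label{Wdef}
\end{align}
If $\beta=0$, then $\cW=0$. Further, let
\[
\cD=2\Re(\cC+\cW)-I,\qquad \cJ=2\Im(\cC+\cW),\qquad \Sigma=\cC\bar z+\cW(z+\bar z).
\]
\end{definition}

Comparison with $2\sum_{n\ge0}(2d(2n+1))^{-m}$ gives
\begin{equation}\label{sm}
|s_m|,\ |\tau_m|\le3(2d)^{-m},
\end{equation}
so \eqref{Wdef} converges when $\max|z|<d$.

\begin{lemma}\label{equiv}
Suppose that $h\in C^4$, that $\max|z|<d$, and that $I-a\cD$ is invertible. Then (O.1)--(O.2) is equivalent to
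\begin{equation*}
h_t=\cG(h,\eta,B):=\partial_\alpha\chi,\qquad \dot\eta=\gamma_2,\qquad \dot x_c=B+\gamma_1,\tag{B.1}
\end{equation*}
where
\begin{equation*}
\chi=\Psi-\gamma_1\Im z+\gamma_2\Re z,\qquad \Psi=B\Im\Sigma+\cJ(I-a\cD)^{-1}(aB\Re\Sigma-\kappa),\tag{B.2}
\end{equation*}
and $\gamma=(\gamma_1,\gamma_2)$ is determined by $\hat\chi(\pm1)=0$.
\end{lemma}

\begin{proof}
For real $f$ on $\Gamma$, consider the complex velocity
\[
\Phi'(Z)=-\frac1{2\pi i}\oint\frac\beta4\Big[\coth\frac\beta4(Z-Z')-\tanh\frac\beta4(Z-\bar Z')\Big]df(Z').
\]
It is real on the walls and decays exponentially along the channel. We take for $\Phi$ the Cauchy integral of $f$ plus a function holomorphic in the whole channel. By the product formulas for $\sinh$ and $\cosh$, the latter equals $\cW f$ on $\Gamma$. For $\beta=0$ only the Cauchy integral is present.

The potential $\Re\Phi$ satisfies (O.1), and its traces are $\psi_2=\frac12(I+\cD)f$ and $\psi_1=\psi_2-f$. The stream function is continuous across $\Gamma$, where it equals $\frac12\cJ f$. The last condition in (O.2) reads
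\begin{equation}\label{dyn}
\kappa=Bx+a\psi_2-\frac{1+a}2f,\qquad\text{that is,}\qquad (I-a\cD)f=2(B\Re z-\kappa).
\end{equation}
The energy identity shows that $\nabla\psi_1$, and hence $V$, is uniquely determined by $\Gamma$.

Since $(\cC+\cW)(z+\bar z)=z+\Sigma$, the solution of \eqref{dyn} is
\[
f=2B\Re z+2(I-a\cD)^{-1}(aB\Re\Sigma-\kappa),
\]
and $\frac12\cJ f=B\Im z+\Psi$. The kinematic condition is $h_t+\partial_\alpha(\dot x_c\Im z-\dot\eta\Re z)=\partial_\alpha(\frac12\cJ f)$, which gives (B.1). The choice of $\gamma$ preserves $h=\cQ h$.
\end{proof}

\begin{note}
We also use these formulas for complex $(h,\eta,B)$. Then $\bar z$ means $r/\zeta$ and $\bar\xi$ means $i\bar z$. For a holomorphic expression $G$, $\Re G$ means $\frac12\big(G(h,\eta,B)+\overline{G(\bar h,\bar\eta,\bar B)}\big)$, and similarly for $\Im G$ and for operators. All our norms are invariant under conjugation.
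\end{note}

\section{Preliminary lemmas}

\subsection{The images of a circle}

\begin{definition}
For a power series $A(\xi)$ with summable coefficients and $p\in\{2,4\}$, let $A^{[p]}(\xi)=\xi^{-p}A(1/\xi)$ and
\begin{equation}\label{Tdef}
T^p_\pm A(\xi)=\sum_{n\in\mathbb Z}A^{[p]}(\ell_n-\xi)\pm\sum_{n\ne0}A^{[p]}(\xi+4Wn).
\end{equation}
Here $p$ is a label, not a power. We write $\cD_0$ for $\cD$ at $h=0$. On the circle $\xi=e^{i\vartheta}$, where $\vartheta=\alpha-\pi/2$.
\end{definition}

\begin{lemma}\label{images}
Let $\eta$ be real and $d\ge1+\delta$.
\begin{enumerate}
\item[(i)] The coefficient of $\xi^j$ in $T^p_\pm\xi^l$ has modulus at most $3d^{-(j+l+p)}$. It is nonnegative if $\eta\ge0$.
\item[(ii)] The operator $T^p_\pm$ has spectral radius less than $1$.
\item[(iii)] At $h=0$ we have $\cJ=\cH(I+\cD_0)$. Write $A=\sum_{k\ge1}A_k\xi^{k-1}$. Then $\cD_0$ acts on $\sum k^{-1}A_k\sin k\vartheta$ by $A\mapsto-T^2_+A$, and on $\sum k^{-1}A_k\cos k\vartheta$ by $A\mapsto-T^2_-A$.
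\item[(iv)] The operator $\cD_0$ is self-adjoint for $(\Lambda f,g)_{L^2}$, with norm at most some $\theta=\theta(\delta)<1$. Both $\cD_0$ and $(I-a\cD_0)^{-1}\cD_0$ are bounded between any two Sobolev spaces, uniformly in $W$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $m=j+l+p$, the coefficient is $\binom{m-1}j(s_m\pm(-1)^j\tau_m)$, so the bound follows from \eqref{sm}. We have
\[
s_m=\sum_{n\ge0}\Big[(2W-2\eta+4Wn)^{-m}+(-1)^m(2W+2\eta+4Wn)^{-m}\Big].
\]
Let $\eta\ge0$. For odd $m$ this gives $s_m\ge0=\tau_m$. For even $m$ both terms exceed $(4W(n+1))^{-m}$, so $s_m\ge\tau_m$.

(ii) By (i) the operator is compact. Let $T^p_\pm A=\mu A$ with $A\ne0$. The images of $(-1,1)$ under the maps in \eqref{Tdef} are disjoint real intervals in $|\xi|\ge2d-1$. Hence, integrating over real $\xi$,
\[
|\mu|\int_{-1}^1|A|\le\int_{|\xi|\ge2d-1}|A^{[p]}|\le\int_{|\xi|\le1/(2d-1)}|A|<\int_{-1}^1|A|.
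\]
The last inequality is strict because $A$ is analytic.

(iii) On the circle $\cC=\cP$. For $f=\sum f_l\xi^l$, formula \eqref{Wdef} gives
\[
\cW f=-\sum_{j,l\ge1}\binom{j+l-1}j\big(s_{j+l}f_l+(-1)^l\tau_{j+l}f_{-l}\big)\xi^j.
\]
Only positive powers occur, so $\cJ=\cH(I+\cD_0)$. The rest follows by comparison with the coefficients in (i), since $\tau_{j+l}=0$ unless $j$ and $l$ have the same parity.

(iv) Self-adjointness holds because $j\binom{j+l-1}j$ is symmetric in $j$ and $l$. By (ii), the norm is less than $1$. From any sequence of parameters we can extract a subsequence along which $W-\eta$ and $W+\eta$ converge in $[1+\delta,\infty]$. By (i), the operators then converge in norm to one of the same form with the infinitely distant images omitted. The proof of (ii) applies to the limit, so the bound is uniform. The last assertion follows from (i) and the identity
\[
(I-a\cD_0)^{-1}\cD_0=\cD_0+a\cD_0(I-a\cD_0)^{-1}\cD_0.\qedhere
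\]
\end{proof}

\subsection{Weighted estimates}

In \S3.2 and \S3.3, $b\ge1$ is arbitrary and $B$ is complex with $|B|\le b/4$. For $k\ge1$ the ratios $w(k)/w(k-1)$ are at least $1$ and nonincreasing. Therefore
\begin{equation}\label{wprop}
w(k+l)\le w(k)w(l)\quad(k,l\in\mathbb Z),\qquad b\,w(k-1)\le k^2w(k)\quad(k\ge1).
\end{equation}
For $k\ne0$ we also have $b=w(1)\le w(k)\le\max_nb^n/(n!)^2\le e^{2\sqrt b}$. By \eqref{wprop} and H\"older's inequality,
\begin{equation}\label{tame}
\|f_1\cdots f_n\|_s\le n^s\sum_i\|f_i\|_s\prod_{j\ne i}\|f_j\|_0,\qquad \|h\|_2\|h\|_{s+1}\le\|h\|_1\|h\|_{s+2}.
\end{equation}
The curvature has the form $k_0(h,h_\alpha)+k_1(h,h_\alpha)h_{\alpha\alpha}$ with $k_0,k_1$ analytic. So for small $\|h\|_1$ and $s\le4$,
\begin{equation}\label{kappa}
\|r-1\|_s\le C\|h\|_s,\qquad \|\kappa\|_s\le C\|h\|_{s+2}.
\end{equation}
The linear part of $\kappa$ is $(\Lambda^2-1)h$.

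The factor $b$ in the second estimate below is what makes our constants independent of $B$.

\begin{lemma}\label{cauchy}
If $\|h\|_1$ is sufficiently small and $s\in\{1,2\}$, then
\[
\|(\cC-\cP)f\|_s\le C\big(\|h\|_1\|f\|_s+\|h\|_s\|f\|_1\big),\qquad b\,\|\cC\bar z\|_s\le C(1+\|h\|_{s+2}).
\]
\end{lemma}

\begin{proof}
Let $\varrho=r-1$ and
\[
q(\zeta,\zeta')=\frac{z(\zeta')-z(\zeta)}{\zeta'-\zeta}=1+\sum_k\hat\varrho(k)\frac{\zeta'^{\,k+1}-\zeta^{k+1}}{\zeta'-\zeta}.
\]
The $k$th quotient is a sum of $|k+1|$ monomials $\pm\zeta^j\zeta'^{\,l}$ with $j+l=k$. If $k\le0$, all of them have $l\le0$.

Differentiating the Cauchy integral and applying the Plemelj formula gives
\[
\partial_\zeta\,\cC f(\zeta)=z_\zeta(\zeta)\,\cP\big[f_\zeta/q(\zeta,\cdot)\big](\zeta).
\]
Expand $1/q$ in a geometric series. The projection keeps or deletes each monomial, so
\begin{equation}\label{series}
\zeta\partial_\zeta\,\cC f=\sum_{n\ge0}\ \sum_{k_0,\dots,k_n}\mathfrak m(k_0,\dots,k_n)\hat f(k_0)\hat\varrho(k_1)\cdots\hat\varrho(k_n)\,\zeta^{k_0+\dots+k_n},
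\end{equation}
where $|\mathfrak m|\le2|k_0|\langle k_1\rangle\cdots\langle k_n\rangle$. Moreover $\mathfrak m=0$ if all $k_i\le0$, since then only negative powers of $\zeta'$ occur. The term $n=0$ corresponds to $\cP f$. The first estimate follows from \eqref{wprop} and $\langle\sum k_i\rangle\le\sum\langle k_i\rangle$.

Now take $f=\bar z=\sum\hat r(k_0)\zeta^{k_0-1}$. In every nonzero term some $k_i$ is at least $1$. For that index, \eqref{wprop} gives
\[
b\,w(k_0+\dots+k_n-1)\le b\,w(k_i-1)\prod_{j\ne i}w(k_j)\le k_i^2\prod_jw(k_j).
\]
So the $n$th term contributes to $b\|\cC\bar z\|_s$ at most
\[
C(n+1)\big(\|r\|_{s+2}\|\varrho\|_1^n+n\|r\|_1\|\varrho\|_{s+2}\|\varrho\|_1^{n-1}\big).
\]
Summing over $n$ completes the proof.
\end{proof}

Fix a real $\eta_*$ and write $d=d(\eta_*)$. We distinguish a far case and a near case:
\[
\text{(F)}\quad d\ge Db,\qquad\qquad\text{(N)}\quad b=1,\ \ d\ge1+\delta.
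\]
The large number $D$ is fixed in Proposition \ref{diff}; the constants before that point do not depend on it. Case (F) includes $\beta=0$. A superscript $\infty$ indicates that $\cW$ has been replaced by $0$.

\begin{prop}\label{mainest}
There is $\rho>0$ such that, in both cases, $\cG\in\dot\cA^1$ and $\gamma$ are holomorphic on the set
\[
h\in\dot\cA^4,\qquad \|h\|_1<\rho,\qquad |\eta-\eta_*|<\rho d,\qquad |B|\le b/4.
\]
On this set,
\begin{equation}\label{Gbound}
\|\cG\|_1+b|\gamma|\le C(1+\|h\|_4),\qquad \|\cG(0,\eta,B)\|_1\le C|B|/d.
\end{equation}
In case (F) we also have $\|\cG-\cG^\infty\|_1\le CD^{-2}(1+\|h\|_4)$.
\end{prop}

\begin{proof}
Since $|\ell_n(\eta)|\ge(1-\rho)|\ell_n(\eta_*)|$, the bound \eqref{sm} holds with $(1-\rho)d$ in place of $d$. Expand the binomials in \eqref{Wdef}. Terms without $\xi$ are constants, and terms without $\xi'$ or $\bar\xi'$ vanish because $\oint df=0$. In the other terms we use $|\xi'|,|\bar\xi'|\le1+C\rho$ and, from \eqref{tame},
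\[
\|\xi^j\|_s\le Cj^3b^j(1+C\rho)^j(1+\|h\|_s),\qquad s=1,2.
\]
In both cases $d\ge(1+\delta)b$. So for small $\rho$,
\begin{equation}\label{Wbound}
\begin{split}
\|\cW f\|_s&\le C(1+\|h\|_s)\|f_\alpha\|_\infty\sum_{m\ge2}m^3b^{m-1}\Big(\frac{1+C\rho}d\Big)^m\\
&\le\frac{Cb}{d^2}(1+\|h\|_s)\|f_\alpha\|_\infty\le\frac C{d^2}(1+\|h\|_s)\|f\|_1.
\end{split}
\end{equation}
The series \eqref{Wdef} and \eqref{series} converge locally uniformly, so $\cC$ and $\cW$ are holomorphic.

In case (F), the norm of $\cD$ on $\cA^1$ is at most $C(\rho+D^{-2})\le\frac12$. In case (N), the Schwarz lemma lets us make $\cD-\cD_0(\eta_*)$ as small as we wish by decreasing $\rho$, and Lemma \ref{images}(iv) applies. In both cases $(I-a\cD)^{-1}$ is uniformly bounded on $\cA^1$.

Next put $[f]=\|f\|_2+\rho^{-1}(1+\|h\|_2)\|f\|_1$. Lemma \ref{cauchy} gives $[\cD^\infty f]\le C\rho[f]\le\frac12[f]$, and we now fix $\rho$. The identity
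\[
(I-a\cD)^{-1}=(I-a\cD^\infty)^{-1}\big(I+2a(\Re\cW)(I-a\cD)^{-1}\big)
\]
and \eqref{Wbound} show that $(I-a\cD)^{-1}$ is uniformly bounded for $[\,\cdot\,]$. So is $\cJ$. Both differ from their versions without walls by $O(d^{-2})$.

By Lemma \ref{cauchy}, \eqref{tame}, \eqref{kappa} and \eqref{Wbound},
\[
[\kappa]+[B\,\cC\bar z]\le C(1+\|h\|_4),\qquad [B\,\cW(z+\bar z)]\le C|B|\,b\,d^{-2}(1+\|h\|_2).
\]
Hence $[\Psi]\le C(1+\|h\|_4)$ and $[\Psi-\Psi^\infty]\le C(b/d)^2(1+\|h\|_4)$. At $h=0$ we get $[\Psi]\le C|B|/d$.

The linear system for $\gamma$ is an $O(\rho)$ perturbation of a fixed invertible one. Since $w(\pm1)=b$, it gives $b|\gamma|\le C\|\Psi\|_1$. Finally,
\[
\|\cG\|_1\le\|\Psi\|_2+Cb|\gamma|(1+\|h\|_2)\le C[\Psi].
\]
As $\cG$ depends linearly on $\Psi$, all the assertions follow.
\end{proof}

\begin{lemma}\label{schwarz}
Let $X$ be a complex Banach space with a second norm $\|\cdot\|_Y\le C\|\cdot\|_X$. Let $G$ be a holomorphic map from $\{h\in X:\|h\|_Y<\rho\}$ into a Banach space, with $\|G(h)\|\le M(1+\|h\|_X)$. Then for $\|h\|_Y\le\rho/4$,
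\begin{align*}
\|G'(h)u\|&\le C_\rho M\big(\|u\|_X+\|h\|_X\|u\|_Y\big),\\
\|G'(h)u-G'(0)u\|&\le C_\rho M\big(\|h\|_Y\|u\|_X+\|h\|_X\|u\|_Y\big).
\end{align*}
\end{lemma}

\begin{proof}
Cauchy's estimate for $s\mapsto G(h+su)$ on $|s|=\rho/(4\|u\|_Y)$ gives the first bound for $\|h\|_Y\le\rho/2$. The Schwarz lemma for $s\mapsto G'(sh)u$ on $|s|\le\rho/(2\|h\|_Y)$ then gives the second.
\end{proof}

\subsection{Linear evolution}

\begin{definition}
Let $L=\partial_h\cG^\infty(0,B)$ in case (F), and $L=\partial_h\cG(0,\eta_*,0)$ in case (N).
\end{definition}

Since $\bar z=(1+2h)/z$ and $\cC(1/z)=0$, the linear part of $\cC\bar z$ is $2\cP(h/\zeta)$. So in case (F), for $k\ge2$,
\begin{equation}\label{LF}
\widehat{Lu}(\pm k)=-k(k^2-1)\hat u(\pm k)+(1+a)Bk\,\hat u(\pm(k+1)).
\end{equation}
In case (N), Lemma \ref{images}(iii) gives
\begin{equation}\label{LN}
L=-\cQ\Lambda(I+\cD_0)(I-a\cD_0)^{-1}(\Lambda^2-1).
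\end{equation}

\begin{lemma}\label{linear}
In each case there is a norm on $\dot\cA^1$, independent of $\eta_*$, with $\|u\|_1\le\tn u\le C_0\|u\|_1$ and the following property. If $u\in C(\dot\cA^4)\cap C^1(\dot\cA^1)$ satisfies $u_t=Lu+g$, where $\eta_*$ may depend on $t$, then for almost every $t$
\begin{equation}\label{diss}
\frac d{dt}\tn u\le-\frac19\|u\|_4+C_0\|g\|_1.
\end{equation}
Moreover $L:\dot\cA^4\to\dot\cA^1$ is invertible, and $\|L^{-1}\|\le9C_0$.
\end{lemma}

\begin{proof}
For $|k|\ge2$ we have $|k|(k^2-1)\ge\frac29\langle k\rangle^3$.

In case (F) take $\tn u=\|u\|_1$. By \eqref{wprop} and $|(1+a)B|\le b/2$, for $k\ge3$
\[
\langle k-1\rangle w(k-1)\,|(1+a)B|(k-1)\le\tfrac12k^3(k-1)w(k)\le\tfrac12\langle k\rangle w(k)\,k(k^2-1).
\]
So the second term in \eqref{LF} uses at most half of the dissipation, and \eqref{diss} follows.

In case (N) let $E(u)^2=\sum(k^2-1)|\hat u(k)|^2$, so that $E(u)\le\|u\|_1$. By Lemma \ref{images}(iv), the operator $(I+\cD_0)(I-a\cD_0)^{-1}$ is at least $(1-\theta)/2$ for the inner product $(\Lambda f,g)_{L^2}$. Hence
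\[
\frac d{dt}E(u)\le-cE(u)+\|g\|_1.
\]
The same lemma shows that $L+\Lambda(\Lambda^2-1)$ is smoothing, so
\[
\frac d{dt}\|u\|_1\le-\frac29\|u\|_4+CE(u)+\|g\|_1.
\]
Take $\tn u=\|u\|_1+(C/c)E(u)$.

Applying \eqref{diss} to a function $u$ independent of $t$ gives $\|u\|_4\le9C_0\|Lu\|_1$. Since $L$ is a compact perturbation of the isomorphism $-\Lambda(\Lambda^2-1)$, it is invertible.
\end{proof}

\begin{prop}\label{diff}
We can fix $D$ large and $\rho_1>0$ small so that the following holds. Assume (F), or assume (N) and $|B|\le\rho_1$. Let $|\eta-\eta_*|\le\rho_1d$, and let $h,\tilde h\in\dot\cA^4$ satisfy $\|h\|_1\le\rho_1$ and $\|\tilde h\|_4\le\rho_1$. Then, with $u=h-\tilde h$,
\begin{gather*}
\|\cG(h,\eta,B)-\cG(\tilde h,\eta,B)-Lu\|_1\le\frac{\|u\|_4}{18C_0},\\
|\gamma(h,\eta,B)-\gamma(\tilde h,\eta,B)|\le C\|u\|_4.
\end{gather*}
\end{prop}

\begin{proof}
We use Proposition \ref{mainest} and Lemma \ref{schwarz}. On the segment from $\tilde h$ to $h$, the vector $\partial_h\cG\,u$ differs from $\partial_h\cG(0,\eta,B)u$ by at most
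\[
C\big(\rho_1\|u\|_4+(\rho_1+\|u\|_4)\|u\|_1\big)\le C\rho_1\|u\|_4.
\]
In case (F), $\|\partial_h\cG(0,\eta,B)-L\|\le CD^{-2}$. In case (N) this norm is at most $C\rho_1$, by the Schwarz lemma in $(\eta,B)$. This proves the first estimate. The second follows from the first bound of Lemma \ref{schwarz}.
\end{proof}

\subsection{Local solutions}

The next result is proved in the appendix.

\begin{prop}\label{local}
There are constants $0<\mu_0<\mu_1<1$ with the following property. Let $B$ be real, $b=\max\{1,4|B|\}$ and $T=(\mu_0/b)^2$. If $\|h_0\|_\Lip\le\mu_0$ and $d(\eta_0)\ge1+\delta$, then (B.1) has a solution on $[0,T]$ with
\begin{equation}\label{class}
\|(h,\eta-\eta_0)\|_T:=\sup_{0<t\le T}\big(\|h\|_\Lip+t^{1/2}|h|_{5/2}+|\eta-\eta_0|\big)\le\mu_1.
\end{equation}
It is the only solution with this bound, on $[0,T]$ or on any shorter interval. Moreover:
\begin{enumerate}
\item[(i)] The solution is smooth for $t>0$, and $h(\cdot,t)$ extends holomorphically to $|\Im\alpha|<t$ with modulus at most $1$.
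\item[(ii)] Two solutions with the same $\eta_0$ satisfy $\|(h-\tilde h,\eta-\tilde\eta)\|_T\le C\|h_0-\tilde h_0\|_\Lip$.
\item[(iii)] If $h_0\in C^{5/2}$, then $h(t)\to h_0$ in $C^2$, and hence in $\cA^1$, as $t\to0$.
\end{enumerate}
\end{prop}

Since $\|f\|_1\le Ce^{2\sqrt b}|f|_{5/2}$, part (ii) implies
\begin{equation}\label{transfer}
\|h(T)-\tilde h(T)\|_1\le Cb\,e^{2\sqrt b}\|h_0-\tilde h_0\|_\Lip\le Ce^{3\sqrt b}\|h_0-\tilde h_0\|_\Lip.
\end{equation}

\section{Global existence without side walls ($\beta=0$)}

\begin{proof}[Proof of Theorem \ref{thmA}]
We are in case (F), and $\cG$ and $\gamma$ vanish at $h=0$. Apply Lemma \ref{linear} and Proposition \ref{diff} with $\tilde h=0$. As long as $\|h\|_1\le\rho_1$, a smooth solution satisfies
\begin{equation}\label{free}
\frac d{dt}\|h\|_1\le-\frac1{18}\|h\|_4\le-\|h\|_1.
\end{equation}
Proposition \ref{local} has a fixed time step. So a solution that is continuous in $\cA^1$ from some time on, and has $\|h\|_1<\min\{\rho_1,\mu_0\}$ at that time, is global and obeys \eqref{free}.

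Write $h_0=h_1+h_2$ with $\|h_1\|_1+e^{3\sqrt b}\|h_2\|_\Lip\le2\|h_0\|_*$. After moving a Fourier tail of $h_1$ into $h_2$, we may assume that $h_1$ is a trigonometric polynomial. By Proposition \ref{local}(iii), the preceding argument applies from $t=0$ to the solution with data $h_1$.

Proposition \ref{local}(ii) and \eqref{transfer} now give $\|h(t)\|_\Lip\le C\|h_0\|_*$ on $[0,T]$ and $\|h(T)\|_1\le C\|h_0\|_*$. So the argument applies to $h$ from time $T\le1$ on. Finally $|\gamma|\le C\|h\|_4$, which is integrable on $[T,\infty)$ by \eqref{free}.
\end{proof}

\section{Steady and drifting bubbles in the channel ($\beta>0$)}

\subsection{Shapes that translate rigidly}

By (B.1), these are the zeros of $\cG(\cdot,\eta,B)$.

\begin{prop}\label{frozen}
There is $\epsilon_1>0$ with the following property. Let $\eta_*$ be real with $d=d(\eta_*)\ge1+\delta$. On the polydisc $|\eta-\eta_*|<\rho_1d$, $|B|<\epsilon_1d$, the equation $\cG(h,\eta,B)=0$ has exactly one solution $h^\eta\in\dot\cA^4$ with $\|h^\eta\|_1\le\rho_1$. It is holomorphic in $(\eta,B)$, real for real parameters, and
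\[
\|h^\eta\|_4\le C|B|/d,\qquad |\gamma(h^\eta,\eta,B)|\le C/d.
\]
\end{prop}

\begin{proof}
Let $\epsilon_1\le\rho_1/(4D)$. We first use the weight with $b=b_*:=\max\{1,4\epsilon_1d\}$ on the whole polydisc. If $d\ge D$, we are in case (F). If $d<D$, we are in case (N) with $|B|\le\rho_1$.

By Proposition \ref{diff}, the map $h\mapsto h-L^{-1}\cG(h,\eta,B)$ has Lipschitz constant $\frac12$ on the ball $\|h\|_4\le\rho_1$. By \eqref{Gbound}, it moves the origin by at most $C|B|/d$. For small $\epsilon_1$ it therefore has a fixed point, holomorphic in the parameters, with $\|h^\eta\|_4\le C|B|/d$. Also $|\gamma|\le C/b_*\le C/d$ by \eqref{Gbound}.

The norms increase with $b$, so the bound on $h^\eta$ persists for $b=\max\{1,4|B|\}$. Proposition \ref{diff} with this $b$ gives uniqueness.
\end{proof}

Let $v(\eta,B)=\gamma_2(h^\eta,\eta,B)$. The reflections $y\mapsto-y$ and $x\mapsto-x$, together with uniqueness, show that $v$ is odd in $\eta$ and even in $B$. They also show that the shape at $\eta=0$ is symmetric. Clearly $v(\eta,0)=0$. We define
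\[
F(\eta)=-\tfrac12\partial_B^2v(\eta,0).
\]

\begin{corollary}\label{taylor}
For real $\eta$ with $d=d(\eta)\ge1+\delta$ and $|B|\le\epsilon_1d/2$,
\[
|F|\le\frac{C|\eta|}{Wd^3},\qquad |F'|\le\frac C{d^4},\qquad |v+B^2F|\le\frac{CB^4|\eta|}{Wd^5},\qquad \|\partial_\eta h^\eta\|_4\le\frac{C|B|}{d^2}.
\]
\end{corollary}

\begin{proof}
Cauchy's estimates on the polydisc give these bounds without the factor $|\eta|/W$. That factor matters only if $|\eta|<\rho_1W/2$. In that case use the polydisc with $\eta_*=0$, and apply the Schwarz lemma to the odd functions $F$ and $v+B^2F$.
\end{proof}

\subsection{A positivity lemma}

In \S5.2 and \S5.3, $\eta$ is real, and $x,y$ are measured from $Z_c$, so that $\xi=y-ix$.

\begin{definition}
Using Lemma \ref{images}(ii), let
\[
A^\pm=\sum_{k\ge1}A_k^\pm\xi^{k-1}=(I-T^2_\pm)^{-1}2,\qquad m_\pm=\frac{1+a}2A_1^\pm-a.
\]
Define functions $X,Y$ of $\vartheta$ and numbers $P_k$ by
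\[
X=-\sum_{k\ge1}\frac{A_k^+}k\sin k\vartheta,\qquad Y=\sum_{k\ge1}\frac{A_k^-}k\cos k\vartheta,\qquad 2X'Y'=\sum_{k\ge1}P_k\sin k\vartheta.
\]
\end{definition}

Here $X$ and $Y$ are the potential jumps across a circle moving along and across the channel. Multiplying out $X'Y'$ produces terms of both signs. Nevertheless, the $P_k$ solve an image problem of their own, and this determines their sign.

\begin{lemma}\label{positive}
The series $P=\sum_{k\ge2}P_k\xi^{k-2}$ satisfies
\begin{equation}\label{Peq}
P=2A^++2T^2_-A^++T^4_-P.
\end{equation}
If $\eta\ge0$, then all $A_k^\pm$ and $P_k$ are nonnegative, and
\[
1\le m_\pm\le C,\qquad A_2^+\ge4s_3,\qquad P_2\ge4.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak G$ be the group consisting of the maps $\xi\mapsto\xi+4Wn$, with sign $+1$, and $\xi\mapsto\ell_n-\xi$, with sign $-1$. By Lemma \ref{images}(i), $A^\pm$ is holomorphic in $|\xi|<d$. Hence
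\[
M_+=2+\sum_{g\in\mathfrak G}(A^+)^{[2]}\circ g,\qquad M_-=2-\sum_{g\in\mathfrak G}\sgn(g)\,(A^-)^{[2]}\circ g
\]
are holomorphic outside the $\mathfrak G$-images of the disc $|\xi|\le1/d$. The equations for $A^\pm$ say that $M_\pm=A^\pm\pm(A^\pm)^{[2]}$ near the unit circle. On the circle, therefore, $\xi M_+=-2X'$ and $\xi M_-=-2iY'$, so
\[
\xi^2M_+M_-=\sum_{k\ge1}P_k(\xi^k-\xi^{-k}).
\]

Put $\Pi=M_+(2-M_-)$. Then $\Pi\circ g=\sgn(g)\Pi$, and $\Pi\to0$ uniformly as $|\Im\xi|\to\infty$. Its Laurent expansion at the unit circle is
\[
\Pi=(2A^+-P)+\big(2(A^+)^{[2]}+P^{[4]}\big)-P_1(\xi^{-1}-\xi^{-3}).
\]
The form $\Pi\,d\xi$ is $\mathfrak G$-invariant, so its integral around each disc is $-2\pi iP_1$. A period strip contains two discs, and the integral over the boundary of the strip vanishes. Hence $P_1=0$.

It follows that
\[
\Pi-\sum_{g\in\mathfrak G}\sgn(g)\big(2(A^+)^{[2]}+P^{[4]}\big)\circ g
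\]
is entire and periodic, and tends to $0$ as $|\Im\xi|\to\infty$. By Liouville's theorem it vanishes. Comparing nonnegative powers at the unit circle gives $2A^+-P=-2T^2_-A^+-T^4_-P$, which is \eqref{Peq}.

Let $\eta\ge0$. By Lemma \ref{images}(i) and (ii), the Neumann series for $A^\pm$ and $P$ converge, and all their terms have nonnegative coefficients. Their first terms give $A_1^\pm\ge2$, $A_2^+\ge4s_3$ and $P_2\ge4$. Lemma \ref{images}(iv) gives $A_1^\pm\le C$.
\end{proof}

\subsection{The lateral velocity}

\begin{prop}\label{formula}
We have
\begin{equation}\label{Fformula}
F(\eta)=\frac{(1+a)^2}{8m_+^2m_-}\sum_{k\ge2}\frac{A_k^+P_k}{k(k^2-1)}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta$ and $W$, and let $B\to0$ through real values. The shape $h=h^\eta$ translates with velocity $(U,v)$, where $U=BU_1+O(B^2)$ and $v=O(B^2)$. Let $f$ be the potential jump from Lemma \ref{equiv}. Write $h=Bh_1+O(B^2)$ in $\cA^4$ and $f=Bf_1+O(B^2)$ in $\cA^2$.

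The interior potential is $\psi_2=Ux+vy$. So $\frac12\cJ f=Uy-vx$, and \eqref{dyn} becomes
\begin{equation}\label{dyn2}
\kappa=Bx+a(Ux+vy)-\frac{1+a}2f.
\end{equation}

\emph{First order.} We have $(I+\cD_0)f_1=-2U_1\sin\vartheta$, so $f_1=U_1X$ by Lemma \ref{images}(iii). Then \eqref{dyn2} gives
\[
(\Lambda^2-1)h_1=-(1+aU_1)\sin\vartheta-\frac{1+a}2U_1X.
\]
The first mode and the higher modes yield, respectively,
\begin{equation}\label{h1}
U_1=\frac1{m_+},\qquad h_1=\frac{1+a}{2m_+}\sum_{k\ge2}\frac{A_k^+}{k(k^2-1)}\sin k\vartheta.
\end{equation}

\emph{Second order.} Let $n_2$ be the $y$-component of $n$. Integrate \eqref{dyn2} against $n_2\,ds$ over $\Gamma$. Since $\oint\kappa n_2\,ds=\oint xn_2\,ds=0$ and $\oint yn_2\,ds=\pi$,
\begin{equation}\label{force}
\oint_\Gamma fn_2\,ds=\frac{2a}{1+a}\pi v.
\end{equation}

Extend $Y$ off the unit circle by $Y+i\tilde Y=\frac12\sum k^{-1}A_k^-(\xi^k+\xi^{-k})$, which is a primitive of $M_-/2$. Then $\Theta=y-Y$ continues to a bounded harmonic function on the part of the channel outside $|\xi|\le1/d$. On each wall $\bar\xi=g\xi$ for some $g$ of sign $-1$. So $2-M_-$ is imaginary there, which means that $\partial_y\Theta=0$.

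Apply Green's identity to $\psi_1$ and $\Theta$ in $\Omega_1$. On $\Gamma$ we have $\psi_1=\psi_2-f$ and $\partial_n\psi_1=\partial_n\psi_2$, so
\[
\oint_\Gamma f\,\partial_n\Theta\,ds=\oint_\Gamma(\psi_2\,\partial_n\Theta-\Theta\,\partial_n\psi_2)\,ds.
\]
Both functions on the right are harmonic near the unit circle, so we may replace $\Gamma$ by that circle. The integral then equals $\int(Ux+vy)Y\,d\vartheta=\pi A_1^-v$.

On the left, $\partial_n\Theta\,ds=n_2\,ds-d\tilde Y$, and $\tilde Y=-hY'+O(B^2)$ on $\Gamma$. Integrating by parts and using \eqref{force}, we obtain
\[
\pi A_1^-v=\frac{2a}{1+a}\pi v-\frac{B^2}{m_+}\int_0^{2\pi}h_1X'Y'\,d\vartheta+O(B^3).
\]
Thus
\[
F=\frac{1+a}{2\pi m_+m_-}\int_0^{2\pi}h_1X'Y'\,d\vartheta,
\]
and \eqref{h1} gives \eqref{Fformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\epsilon_0\le\epsilon_1/4$. Proposition \ref{frozen} gives existence, uniqueness and the bound on $h^\eta$.

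Let $\eta\ge0$. From $\sum_n(s+n)^{-3}=\pi^3\cos\pi s/\sin^3\pi s$ we get
\[
s_3=\frac{\beta^3}{64}\,\frac{\sin(\beta\eta/2)}{\cos^3(\beta\eta/2)}\ge\frac\eta{8Wd^3},
\]
because $\sin(\beta\eta/2)\ge\eta/W$ and $\cos(\beta\eta/2)\le\beta d/2$. By Lemma \ref{positive}, every term of \eqref{Fformula} is nonnegative, and the term $k=2$ gives $F\ge cs_3$. Together with Corollary \ref{taylor}, this proves \eqref{Fbounds} and \eqref{drift}.

It suffices to prove \eqref{Fasym} for large $d$. The bound in Lemma \ref{images}(i) then gives
\[
m_\pm=1+O(d^{-2}),\qquad A_2^+=4s_3+O(d^{-5}),\qquad P_2=4+O(d^{-2}),
\]
and shows that the terms $k\ge3$ of \eqref{Fformula} sum to $O(d^{-7})$. Hence
\[
F-\tfrac13(1+a)^2s_3=O(d^{-5}).
\]
These estimates also hold on the complex discs of Proposition \ref{frozen}. The left side is odd in $\eta$, so as in Corollary \ref{taylor} it is $O(|\eta|W^{-1}d^{-5})=O(d^{-2}|s_3|)$. This is \eqref{Fasym}.
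\end{proof}

\section{Evolution of a non-symmetric bubble with side walls ($\beta>0$)}

Assume \eqref{hyp}, and let $J$ be the interval $|\eta|\le|\eta_0|+\delta$. On $J$ we have $d\ge\max\{1+\delta,\,d(\eta_0)/2\}$. Let $\epsilon_0$ be small. If $d(\eta_0)-\delta\ge D$, then case (F) holds at every point of $J$. Otherwise $|B|\le\epsilon_0(D+1)$, and case (N) with $|B|\le\rho_1$ holds at every point of $J$. So a single norm $\tn\cdot$ serves on all of $J$.

Put $\phi=B^2F$. By Theorem \ref{thmB} and Corollary \ref{taylor}, on $J$ we have
\begin{equation}\label{onJ}
|\phi|+|\phi'|\le C\epsilon^2,\qquad |v+\phi|\le C\epsilon^2|\phi|,\qquad \|h^\eta\|_4+\|\partial_\eta h^\eta\|_4\le C\epsilon.
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{apriori}
There are constants $K\ge1$ and $C$ such that the following holds with $\epsilon'=C\epsilon$. For a smooth solution put
\[
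u=h-h^{\eta},\qquad y_\pm=\pm\eta+K\tn u.
\]
As long as $\|h\|_1\le\rho_1$ and $y_\pm\in J$, we have for almost every $t$
\begin{align}
\frac d{dt}\tn u&\le-\frac1{20}\|u\|_4+C\epsilon|\phi(\eta)|,\label{uineq}\\
\dot y_\pm&\le-\phi(y_\pm)+\epsilon'|\phi(y_\pm)|.\label{yineq}
\end{align}
\end{lemma}

\begin{proof}
Apply Proposition \ref{diff} with $\eta_*=\eta(t)$ and $\tilde h=h^\eta$. With \eqref{onJ} it gives
\begin{equation}\label{etadot}
|\dot\eta+\phi(\eta)|\le C\epsilon^2|\phi(\eta)|+C_1\|u\|_4.
\end{equation}
Since $\cG(h^\eta,\eta,B)=0$, we have
\[
u_t=\cG(h,\eta,B)-\cG(h^\eta,\eta,B)-\dot\eta\,\partial_\eta h^\eta.
\]
Lemma \ref{linear} and Proposition \ref{diff} give $\frac d{dt}\tn u\le-\frac1{18}\|u\|_4+C\epsilon|\dot\eta|$. For small $\epsilon_0$, this and \eqref{etadot} prove \eqref{uineq}.

Take $K=20(C_1+1)$. Since $\phi$ is odd, \eqref{uineq} and \eqref{etadot} give
\[
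\dot y_\pm\le-\phi(\pm\eta)+\epsilon'|\phi(\pm\eta)|-\|u\|_4.
\]
Replacing $\pm\eta$ by $y_\pm$ on the right costs at most $C\epsilon^2K\tn u\le\|u\|_4$.
\end{proof}

\begin{prop}\label{global}
There is $\rho_2>0$ such that the following holds for small $\epsilon_0$. Suppose that a solution is continuous in $\cA^1$ for $t\ge t_0$, and that
\[
\tn{u(t_0)}\le\rho_2,\qquad |\eta(t_0)|+K\tn{u(t_0)}<|\eta_0|+\delta.
\]
Then it is global, and for $t\ge t_0$
\begin{equation}\label{up2}
|\eta(t)|+K\tn{u(t)}\le S_{(1-\epsilon')(t-t_0)}\big(|\eta(t_0)|+K\tn{u(t_0)}\big).
\end{equation}
If $|\eta(t_0)|>K\tn{u(t_0)}$, then also
\begin{equation}\label{low2}
|\eta(t)|-K\tn{u(t)}\ge S_{(1+\epsilon')(t-t_0)}\big(|\eta(t_0)|-K\tn{u(t_0)}\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Fbounds}, $\phi(y)$ has the sign of $y$. So the solution of $\dot y=-\phi(y)+\epsilon'|\phi(y)|$ starting at $y_0$ is $S_{(1-\epsilon')t}(y_0)$ if $y_0\ge0$, and $S_{(1+\epsilon')t}(y_0)$ if $y_0\le0$. The right side of this equation is Lipschitz. Therefore \eqref{yineq} and the comparison principle give \eqref{up2} and \eqref{low2} as long as Lemma \ref{apriori} applies.

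By \eqref{up2}, $y_\pm$ stay in a compact subset of the interior of $J$. By \eqref{uineq} and \eqref{onJ}, $\tn{u(t)}\le\rho_2+C\epsilon$. Hence
\[
\|h\|_1\le\rho_2+C\epsilon<\min\{\rho_1,\mu_0\}
\]
if $\rho_2$ and $\epsilon_0$ are small. So the hypotheses of Lemma \ref{apriori} persist, and Proposition \ref{local} continues the solution indefinitely.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

By \eqref{onJ}, $m\le\|h_0\|_*+\|h^{\eta_0}\|_1\le C\epsilon_0$. As in \S4, write $h_0-h^{\eta_0}=u_1+u_2$, where $u_1$ is a trigonometric polynomial and
\[
\|u_1\|_1+e^{3\sqrt b}\|u_2\|_\Lip\le2m.
\]
Let $(\tilde h,\tilde\eta)$ be the solution with data $(h^{\eta_0}+u_1,\eta_0)$, and put $\tilde u=\tilde h-h^{\tilde\eta}$. By Proposition \ref{local}(iii), Proposition \ref{global} applies to it with $t_0=0$.

Proposition \ref{local}(ii), \eqref{transfer} and \eqref{onJ} give
\[
\sup_{t\le T}\big(\|u-\tilde u\|_\Lip+|\eta-\tilde\eta|\big)+\|u(T)-\tilde u(T)\|_1\le Cm.
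\]
Hence Proposition \ref{global} applies to $(h,\eta)$ with $t_0=T$, and the solution is global.

By \eqref{onJ}, $\partial_yS_t(y)\ge\frac12$ for $y\in J$ and $0\le t\le2$. So an error $Cm$ at a time $t\le T$ is absorbed by changing the argument of $S$ by $2Cm$. Now use \eqref{up2} and \eqref{low2}, first for $(\tilde h,\tilde\eta)$ on $[0,T]$ and then for $(h,\eta)$ on $[T,\infty)$. This proves \eqref{upper} and \eqref{lower}.

Since $d\le W$, \eqref{Fbounds} gives $S_t(y)\le ye^{-cB^2\beta^4t}$ for $y\ge0$ in $J$. Also $\|h^\eta-h^{(s)}\|_1\le C\epsilon|\eta|$. So \eqref{decay} follows from \eqref{upper}.

Proposition \ref{local}(i), applied from time $t-T$, bounds $h(t)$ in a fixed complex strip for all $t\ge T$. It applies to $h^{(s)}$ as well. Interpolation with \eqref{decay} gives exponential convergence in every $C^k$.

Finally, $|\dot x_c-U^{(s)}|\le C(\|u\|_4+|\eta|)$ by Propositions \ref{diff} and \ref{frozen}. The right side is integrable on $[T,\infty)$ by \eqref{uineq} and \eqref{decay}. \qed

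\begin{note}
For symmetric data, uniqueness gives $\eta\equiv0$. Then \eqref{uineq} yields decay at a rate independent of $\beta$, as in \cite{YT}. The slow rate in \eqref{decay} is caused entirely by the lateral motion.
\end{note}

\section{Appendix: proof of Proposition \ref{local}}

\subsection{H\"older estimates}

We work with the stream function, so that the Cauchy operator is needed only on $C^{1/2}$. There it is bounded under a Lipschitz condition on the curve alone. This is the Plemelj--Privalov theorem, and we recall the argument.

Let $h$ and $\eta$ be complex, with $\|h\|_\Lip<\rho$ and $|\eta-\eta_0|<\rho$ for a small $\rho$. Then $|q-1|\le C\rho$, with $q$ as in Lemma \ref{cauchy}. Let $|f|_{1/2}\le1$ and $|\zeta_1-\zeta_2|=s$, and write $f_j,z_j$ for the values at $\zeta_j$. The arc $|\zeta'-\zeta_1|\le2s$ contributes $O(s^{1/2})$ to the integral in \eqref{Cdef} at either point. On the rest of the circle the two integrands differ by
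\[
\frac{(f-f_2)(z_1-z_2)}{(z-z_1)(z-z_2)}+\frac{f_2-f_1}{z-z_1}.
\]
The first term is $O(s|\zeta'-\zeta_1|^{-3/2})$. The second integrates to $f_2-f_1$ times the increment of $\log(\zeta'-\zeta_1)+\log q$, which is bounded. Hence $|\cC f|_{1/2}\le C$.

An integration by parts in \eqref{Wdef} gives $\|\cW f\|_\Lip\le C\|f\|_\infty$. The operators $\cC$ and $\cW$ are bounded and their point values are holomorphic in $(h,\eta)$, so they are holomorphic as operators on $C^{1/2}$. After decreasing $\rho$, the Schwarz lemma and Lemma \ref{images}(iv) show that $(I-a\cD)^{-1}$ is uniformly bounded on $C^{1/2}$.

The interpolation inequality $|h|_{3/2}\|h_{\alpha\alpha}\|_\infty\le C\|h\|_\Lip|h|_{5/2}$ gives $|\kappa|_{1/2}\le C(1+|h|_{5/2})$.

Write (B.1) as
\begin{equation}\label{mild}
h_t+\Lambda^3h=\partial_\alpha N,\qquad \dot\eta=\gamma_2,\qquad N=\chi+\cH\Lambda^2h.
\end{equation}
Let $\mathbf N=(N,\gamma)$, with norm $|\mathbf N|=|N|_{1/2}+|\gamma|$. By (B.2), $\mathbf N=\mathbf N^0+B\mathbf N^1$, where both maps are holomorphic and
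\[
|\mathbf N^0|\le C(1+|h|_{5/2}),\qquad |\mathbf N^1|\le C.
\]
At $h=0$ and $B=0$, the derivative of $\Psi+\cH\Lambda^2h$ in the direction $u$ is
\[
\cH u-(1+a)\cH(I-a\cD_0)^{-1}\cD_0(\Lambda^2-1)u.
\]
Since $\cD_0$ is smoothing, $|\partial_h\mathbf N^0(0,\eta)u|\le C\|u\|_\Lip$. Lemma \ref{schwarz} and Cauchy's estimates now give, for $\|h\|_\Lip\le\rho/4$ and $|\eta-\eta_0|\le\rho/4$,
\begin{equation}\label{Nest}
\begin{gathered}
|\mathbf N(0,\eta)|\le Cb,\qquad |\partial_\eta\mathbf N|\le C(b+|h|_{5/2}),\\
|\partial_h\mathbf N\,u|\le C\|h\|_\Lip|u|_{5/2}+C(b+|h|_{5/2})\|u\|_\Lip.
\end{gathered}
\end{equation}

The same reasoning shows that $\mathbf N$ is continuous from $C^{9/4}$ to $C^{1/4}$. So it is continuous in $t>0$ along any continuous pair $(h,\eta)$ satisfying \eqref{class}.

\subsection{The contraction}

Let $\Delta_j$ be the Littlewood--Paley projections. We use two standard facts, which follow from the integrability of the kernels on the line, scaling and periodization: $e^{-t\Lambda^3}$ is uniformly bounded on $L^\infty$, and
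\[
\|\Delta_je^{-t\Lambda^3}f\|_\infty\le Ce^{-c8^jt}\|\Delta_jf\|_\infty.
\]
Suppose $|\mathbf N(t)|\le Mt^{-1/2}$. The Duhamel term $g$ of \eqref{mild} then satisfies
\[
\|\Delta_jg(t)\|_\infty\le CM2^{j/2}\int_0^te^{-c8^j(t-s)}s^{-1/2}\,ds.
\]
The integral is at most $C8^{-j}t^{-1/2}$, so $t^{1/2}|g|_{5/2}\le CM$. Since $\sum_j2^{3j/2}e^{-c8^js}\le Cs^{-1/2}$, we also get
\[
\|g\|_\Lip\le CM\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds\le CM.
\]
The same two facts bound $e^{-t\Lambda^3}h_0$. So for given $\mathbf N$ and $T\le1$, the solution of \eqref{mild} obeys
\begin{equation}\label{linH}
\|(h,\eta-\eta_0)\|_T\le C\Big(\|h_0\|_\Lip+\sup_{t\le T}t^{1/2}|\mathbf N(t)|\Big).
\end{equation}

By \eqref{Nest} and \eqref{linH}, the Duhamel map has Lipschitz constant at most $C(\mu_1+bT^{1/2})=C(\mu_1+\mu_0)$ on the ball \eqref{class}. It moves the center of the ball by at most $C\mu_0$. Choose $\mu_1$ small, and then $\mu_0$. The map is then a contraction, on $[0,T]$ and on every shorter interval. This proves existence, uniqueness and (ii).

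For (iii), consider the constant pair $(h_0,\eta_0)$ on a short interval $[0,T']$. It lies in the ball, and the map moves it by $O(T'^{1/2})$. Hence $\|h(t)-h_0\|_\Lip=O(t^{1/2})$ and $|h(t)-h_0|_{5/2}=O(1)$. Interpolation gives convergence in $C^2$.

For (i), let $|\omega|<1$. Consider \eqref{mild} with $z$ and $\bar z$ replaced by $e^{i\omega t}z$ and $e^{-i\omega t}\bar z$, and with $\omega h$ added to $N$. This does not change $\cC$ or $\kappa$, and all the estimates above hold because $T$ is small. The fixed point $h_\omega$ is therefore holomorphic in $\omega$ and bounded by $\mu_1$.

For real $\omega$, uniqueness gives $h_\omega(\alpha,t)=h(\alpha+\omega t,t)$. This provides the extension of $h$ to $|\Im\alpha|<t$, and likewise that of $N$. Smoothness in time then follows from \eqref{mild}. \qed

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

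\bibitem{BK} D. Bensimon, L. P. Kadanoff, S. Liang, B. I. Shraiman and C. Tang, Viscous flows in two dimensions, \emph{Rev. Modern Phys.} 58 (1986), 977--999.

\bibitem{CL} P. C.-H. Chan and L. G. Leal, The motion of a deformable drop in a second-order fluid, \emph{J. Fluid Mech.} 92 (1979), 131--170.

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension, arXiv:2606.12388.

\bibitem{CD} R. Combescot and T. Dombre, Selection in the Saffman--Taylor bubble and asymmetrical finger problem, \emph{Phys. Rev. A} 38 (1988), 2573--2581.

\bibitem{CP} P. Constantin and M. Pugh, Global solutions for small data to the Hele-Shaw problem, \emph{Nonlinearity} 6 (1993), 393--415.

\bibitem{G1} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, Global regularity for gravity unstable Muskat bubbles, \emph{Mem. Amer. Math. Soc.} 292 (2023); arXiv:1902.02318.

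\bibitem{G2} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, On nonlinear stability of Muskat bubbles, arXiv:2312.14323.

\bibitem{G3} F. Gancedo, E. Garc\'ia-Ju\'arez, S. V. Haziot, N. Patel and R. M. Strain, Nonlinear stability of 3D Muskat bubbles, arXiv:2609.30197.

\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.

\bibitem{T87} S. Tanveer, New solutions for steady bubbles in a Hele-Shaw cell, \emph{Phys. Fluids} 30 (1987), 651--658.

\bibitem{T00} S. Tanveer, Surprises in viscous fingering, \emph{J. Fluid Mech.} 409 (2000), 273--308.

\bibitem{TS87} S. Tanveer and P. G. Saffman, Stability of bubbles in a Hele-Shaw cell, \emph{Phys. Fluids} 30 (1987), 2624--2635.

\bibitem{TS59} G. I. Taylor and P. G. Saffman, A note on the motion of bubbles in a Hele-Shaw cell and porous medium, \emph{Quart. J. Mech. Appl. Math.} 12 (1959), 265--279.

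\bibitem{YT} J. Ye and S. Tanveer, Global existence for a translating near-circular Hele-Shaw bubble with surface tension, \emph{SIAM J. Math. Anal.} 43 (2011), 457--506.

\end{thebibliography}

\end{document}
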